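\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\g}{\mathfrak g}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\gen}{\overline{\mathtt d\pi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A Category Argument for Differentiable Vectors\\
of Infinite Dimensional Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Neeb identifies the $C^k$-vectors of a continuous
representation of a Banach--Lie group on a Banach space with the common
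domain of all $k$-fold products of the infinitesimal generators. We give a
short proof which uses no product formula of Trotter or Chernoff type.
Baire's Theorem controls the difference quotients of an orbit map on some
open set of directions, and the group law moves this set to any prescribed
direction. The proof applies without change to locally exponential
Fr\'echet--Lie groups acting on arbitrary locally convex spaces. We also
include short proofs of the two principal results on smooth vectors from
the same paper.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Let $\pi\colon G\to\GL(V)$ be a representation of a Lie group $G$, with Lie
algebra $\g$ and an exponential function, on a locally convex space $V$,
and suppose that the action $G\times V\to V$ is continuous. There are two
ways to say that $v\in V$ is $k$ times differentiable. One may require the
orbit map $\pi^v(g):=\pi(g)v$ to be $C^k$, which defines the space $V^k$.
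Or one may only require $v$ to lie in the domain of all $k$-fold products
of the generators $\gen(x)$ of the one-parameter groups $\pi(\exp tx)$,
which defines the space $\cD_\g^k$. Neeb proved that
\[ V^k=\cD_\g^k \]
if $G$ is a Banach--Lie group and $V$ is a Banach space, and that this
space is complete in its natural norm (\cite[Thms.~8.5, 9.4]{Ne10}). The
purpose of this note is to give a simpler proof of this theorem.

The difficulty is that, for $v\in\cD_\g^1$, nothing is assumed about the
way in which $\omega_v(x):=\gen(x)v$ depends on $x$. The earlier proofs
known to us overcome it in three stages.
\begin{description}
\item[\rm(1)] The map $\omega_v$ is linear. In \cite{Ne10} this rests on
Neklyudov's refinements of Chernoff's Theorem. I.~and D.~Belti\c t\u a
replaced these by a telescoping argument along Trotter products
(\cite{BB11}). Neeb and Salmasian sharpened that argument and obtained
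$V^k=\cD_\g^k$ for locally exponential Fr\'echet--Lie groups and metrizable
$V$ (\cite{NS13}). Theirs is the simplest earlier proof we know. It uses
locally uniform convergence in the Trotter formula, and Taylor remainders
which are uniformly small on a compact set containing the Trotter products.
\item[\rm(2)] Being linear, $\omega_v$ is continuous. This follows from the
Closed Graph Theorem (Merigon's argument in \cite[Lemma~8.4]{Ne10}), or from
the existence of continuity points of pointwise limits (\cite{BB11},
\cite{NSZ17}).
\item[\rm(3)] An integral formula leads from derivatives along
one-parameter groups to derivatives along all smooth curves
(\cite[Lemma~3.3]{Ne10}).
\end{description}

It was pointed out in \cite[Problem~13.4]{Ne10} that a direct proof of the
continuity of $\omega_v$ would also yield its linearity. In
Section~\ref{sec:3} we give such a proof, and it disposes of stage (3) as
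well. Thus all three stages are replaced by Lemma~\ref{lem:key}, which uses
only Baire's Theorem and the fact that the multiplication of $G$ is addition
to first order. In Section~\ref{sec:4} the Banach--Steinhaus Theorem shows
that the spaces $V^k$ obey the recursion which defines the spaces
$\cD_\g^k$. This gives $V^k=\cD_\g^k$ for every locally exponential
Fr\'echet--Lie group and every locally convex space $V$, metrizable or not
(Theorem~\ref{thm:ck}). The completeness statement is
Corollary~\ref{cor:complete}.

The first step of Lemma~\ref{lem:key} is Osgood's classical category argument
(\cite{Os97}). For difference quotients of maps between Banach spaces, an
argument of this kind appears in work of Zaj\'\i\v cek
(\cite[Sect.~3]{Za12}), where it leads to Hadamard differentiability outside
an exceptional set. What we add is the second step. The usual translation
argument from the proof of the uniform boundedness principle does not need a
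linear map: it can be carried out with the group law, before anything is
known about $\omega_v$.

The paper \cite{Ne10} has two further principal results: a Banach--Lie group
acts smoothly on $V^\infty$, and a vector in a unitary representation is
smooth if its diagonal matrix coefficient is smooth near the identity. We
prove them in Sections~\ref{sec:5} and~\ref{sec:6}, which are not needed for
the main theorem. The first proof shortens the original one by means of a
Taylor estimate. The second applies Lo\`eve's classical criterion for mean
square differentiability, and we claim no novelty for its method.
Section~\ref{sec:7} describes what the category argument leaves open.

\section{Basic definitions and tools}\label{sec:2}

In this section we fix the notation and list the standard facts that will be
used. All locally convex spaces are Hausdorff, and $\cL(E,F)$ is the space of
continuous linear maps $E\to F$. For the elementary calculus in locally
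convex spaces we refer to \cite{GN26}.

\begin{defn}
(a) Let $E$ and $F$ be locally convex spaces and $M\subseteq E$ be open. A
map $f\colon M\to F$ is $C^0$ if it is continuous. For $k\geq1$ it is $C^k$
if it is continuous, all directional derivatives
$\dd f(u)(h)=(\partial_hf)(u)$ exist, and $\dd f\colon M\times E\to F$ is
$C^{k-1}$. It is \emph{smooth} if it is $C^k$ for all $k$. This is the
recursive form of the $C^k$-concept used in \cite{Ne10}.

(b) A Lie group $G$ is \emph{locally exponential} if it has a smooth
exponential function $\exp\colon\g\to G$ which has a smooth local inverse
$\log$ near the identity $\one$, with $\log\one=0$. Every Banach--Lie group
has this property. We write $G\times\g\to TG$, $(g,x)\mapsto g.x$, for the
left trivialization of the tangent bundle.
\end{defn}

In a locally exponential group, $\mu(x,y)=x*y:=\log(\exp x\exp y)$ is smooth
near $(0,0)$. Since $x*0=0*x=x$, its differential at $(0,0)$ is the addition
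map. Hence
\begin{equation}\label{eq:add}
\frac{(tx')*(ty')}{t}=\int_0^1\dd\mu(stx',sty')(x',y')\,ds\ \to\ x+y
\quad\text{for}\quad (t,x',y')\to(0,x,y).
\end{equation}
Here and in all difference quotients below, $t\neq0$ is understood.

\begin{defn}
A representation $(\pi,V)$ of $G$ on a locally convex space is
\emph{continuous} if $(g,v)\mapsto\pi(g)v$ is continuous. We write $V^k$ for
the space of all $v$ for which $\pi^v$ is $C^k$. For $x\in\g$, the operator
\[ \gen(x)v:=\lim_{t\to0}\frac{\pi(\exp tx)v-v}{t} \]
is defined on those $v$ for which the limit exists. The intersection of
these domains is denoted $\cD_\g$, and $\omega_v(x):=\gen(x)v$ for
$v\in\cD_\g$. Starting with $\cD_\g^0:=V$, we put
\begin{equation}\label{eq:rec}
\cD_\g^k:=\{v\in\cD_\g : \omega_v(\g)\subseteq\cD_\g^{k-1}\},
\qquad \cD_\g^\infty:=\bigcap_{k\in\N}\cD_\g^k .
\end{equation}
For $v\in\cD_\g^j$ we write
$\omega_v^j(x_1,\ldots,x_j):=\gen(x_1)\cdots\gen(x_j)v$, with
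$\omega_v^0:=v$.
\end{defn}

Continuity of the action at $(\one,0)$ means that, for every continuous
seminorm $p$ on $V$, there are a continuous seminorm $q$ and a
$\one$-neighborhood $U\subseteq G$ with
\begin{equation}\label{eq:equi}
p(\pi(g)w)\leq q(w)\quad\text{for}\quad g\in U,\ w\in V.
\end{equation}

We use two facts about a Fr\'echet space $E$. By \emph{Baire's Theorem}, if
countably many closed sets cover $E$, then one of them has an interior point.
By the \emph{Banach--Steinhaus Theorem}, a pointwise convergent sequence in
$\cL(E,V)$ is equicontinuous, and its limit belongs to $\cL(E,V)$
(\cite[Thms.~2.2, 2.6, 2.8]{Ru73}).

\section{$C^1$-vectors for continuous representations}\label{sec:3}

In this section and the next, $G$ is a locally exponential Fr\'echet--Lie
group, for instance a Banach--Lie group, and $(\pi,V)$ is a continuous
representation on a locally convex space. For a fixed $v\in\cD_\g$ we study
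the maps
\[ Q_t\colon\g\to V,\qquad Q_t(x):=\frac{\pi(\exp tx)v-v}{t}. \]
They are continuous and converge pointwise to $\omega_v$ for $t\to0$.

\begin{lem}\label{lem:key}
The map $\omega_v$ is continuous, and for each $x\in\g$ we have
\[ Q_t(z)\to\omega_v(x)\quad\text{for}\quad(t,z)\to(0,x). \]
\end{lem}

\begin{proof}
Let $p$ be a continuous seminorm on $V$, and choose $q$ and $U$ as in
\eqref{eq:equi}.

{\bf Step 1:} The closed sets
\[ F_n:=\{y\in\g : q(Q_t(y)-Q_{1/n}(y))\leq1\text{ for }0<|t|\leq 1/n\},
\qquad n\in\N, \]
cover $\g$ because $\lim_{t\to0}Q_t(y)$ exists for every $y$. By Baire's
Theorem, some $F_n$ contains a non-empty open set $B$. As $Q_{1/n}$ is
continuous, we may shrink $B$ so that $q(Q_{1/n}(y)-Q_{1/n}(y'))\leq1$ for
$y,y'\in B$. Then
\begin{equation}\label{eq:osc}
q(Q_t(y)-Q_t(y'))\leq3\quad\text{for}\quad y,y'\in B,\ 0<|t|\leq1/n.
\end{equation}

{\bf Step 2:} Given $x\in\g$, pick $a\in\g$ with $x-a\in B$. By
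\eqref{eq:add},
\[ y(t,z):=\frac{(-ta)*(tz)}{t}\to x-a\quad\text{for}\quad(t,z)\to(0,x). \]
So there are a neighborhood $N$ of $x$ and $0<\delta\leq1/n$ such that
$y(t,z)\in B$ and $\exp ta\in U$ for $z\in N$ and $0<|t|<\delta$. From
$\exp tz=\exp(ta)\exp(t\,y(t,z))$ we obtain
\[ Q_t(z)=Q_t(a)+\pi(\exp ta)\,Q_t(y(t,z)). \]
When we subtract the same identity for $z=x$, the term $Q_t(a)$ cancels.
Thus \eqref{eq:equi} and \eqref{eq:osc} give
\[ p(Q_t(z)-Q_t(x))\leq q\big(Q_t(y(t,z))-Q_t(y(t,x))\big)\leq3
\quad\text{for}\quad z\in N,\ 0<|t|<\delta. \]
Since $Q_t(x)\to\omega_v(x)$, it follows, after decreasing $\delta$, that
\[ p(\omega_v(z)-\omega_v(x))\leq3\quad\text{and}\quad
p(Q_t(z)-\omega_v(x))\leq4 \]
for these $z$ and $t$. As $p$ can be any multiple of any continuous seminorm,
this proves both assertions.
\end{proof}

\begin{thm}\label{thm:c1}
We have $\cD_\g=V^1$. For $v$ in this space, $\omega_v\in\cL(\g,V)$ and
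\begin{equation}\label{eq:diff}
\dd\pi^v(g.x)=\pi(g)\omega_v(x)\quad\text{for}\quad g\in G,\ x\in\g.
\end{equation}
\end{thm}

\begin{proof}
The Chain Rule gives $V^1\subseteq\cD_\g$. Conversely, let $v\in\cD_\g$ and
let $\gamma$ be a smooth curve in $G$ with $\gamma(0)=g$ and
$\gamma'(0)=g.x$. For small $t$ we have $\gamma(t)=g\exp(tx_t)$, where
$x_t:=t^{-1}\log(g^{-1}\gamma(t))\to x$. Lemma~\ref{lem:key} yields
\[ \frac{\pi^v(\gamma(t))-\pi^v(g)}{t}=\pi(g)Q_t(x_t)\to\pi(g)\omega_v(x). \]
Taking for $\gamma$ the straight lines in a chart, we see that $\pi^v$ has
all directional derivatives and that they are given by \eqref{eq:diff}. This
expression is continuous on $TG\cong G\times\g$ because $\omega_v$ is
continuous. Hence $v\in V^1$.

The homogeneity of $\omega_v$ is clear from the definition. For
$\gamma(t)=\exp(tx)\exp(ty)$, the limit above reads
\[ \omega_v(x+y)=\lim_{t\to0}\big(Q_t(x)+\pi(\exp tx)Q_t(y)\big)
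=\omega_v(x)+\omega_v(y). \qedhere \]
\end{proof}

\section{$C^k$-vectors for continuous representations}\label{sec:4}

To pass to higher derivatives, we show that the differentiability of
\eqref{eq:diff} can be tested for each $x$ separately. The following lemma is
a uniform boundedness principle of a familiar type (cf.\
\cite[Sect.~5]{KM97}). The argument for $m=0$ is that of
\cite[Prop.~5.1]{Ne10}.

\begin{lem}\label{lem:joint}
Let $M$ be a Fr\'echet manifold, $E$ a Fr\'echet space and $m\in\N_0$. If
$A\colon M\to\cL(E,V)$ is such that $u\mapsto A(u)x$ is $C^m$ for each
$x\in E$, then $\hat A(u,x):=A(u)x$ is $C^m$ on $M\times E$.
\end{lem}

\begin{proof}
We may assume that $M$ is open in a Fr\'echet space $F$, and we use induction
on $m$. For $m=0$, let $(u_n,x_n)\to(u,x)$ in the metrizable space
$M\times E$. The sequence $A(u_n)$ converges pointwise and is therefore
equicontinuous, so that
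\[ A(u_n)x_n=A(u_n)(x_n-x)+A(u_n)x\to A(u)x. \]

For $m\geq1$, the Banach--Steinhaus Theorem shows that the directional
derivatives
\[ B(u,h)x:=\lim_{n\to\infty}n\big(A(u+h/n)-A(u)\big)x \]
define a map $B\colon M\times F\to\cL(E,V)$. For fixed $x$, this expression
is $C^{m-1}$ in $(u,h)$. By the induction hypothesis, $\hat A$ and $\hat B$
are $C^{m-1}$. Now
\[ \frac{\hat A(u+th,x+ty)-\hat A(u,x)}{t}
=\frac{A(u+th)x-A(u)x}{t}+A(u+th)y \]
tends to $B(u,h)x+A(u)y$ for $t\to0$. So $\dd\hat A$ exists and is $C^{m-1}$.
\end{proof}

\begin{thm}\label{thm:ck}
Let $G$ be a locally exponential Fr\'echet--Lie group and $(\pi,V)$ a
continuous representation of $G$ on a locally convex space. Then
$V^k=\cD_\g^k$ for every $k\in\N\cup\{\infty\}$. For $v$ in this space and
every integer $j\leq k$, the map $\omega_v^j$ is continuous and $j$-linear.
\end{thm}

\begin{proof}
Let $k\in\N$. By Theorem~\ref{thm:c1}, $v\in V^k$ if and only if
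$v\in\cD_\g$ and $(g,x)\mapsto\pi(g)\omega_v(x)$ is $C^{k-1}$. By
Lemma~\ref{lem:joint}, applied to $A(g)=\pi(g)\circ\omega_v$, the latter
condition is equivalent to $\omega_v(\g)\subseteq V^{k-1}$. Thus the spaces
$V^k$ satisfy the recursion \eqref{eq:rec}. Since $V^0=V$, we get
$V^k=\cD_\g^k$ for all finite $k$, and hence also for $k=\infty$.

The $j$-linearity of $\omega_v^j$ follows from the linearity of $\omega_w$ for
$w\in\cD_\g$. The map $(g,x_1,\ldots,x_j)\mapsto
\pi(g)\omega_v^j(x_1,\ldots,x_j)$ arises from the $C^k$-map $\pi^v$ by
differentiating successively in the directions $g.x_j,\ldots,g.x_1$. It is
therefore $C^{k-j}$, and in particular $\omega_v^j$ is continuous.
\end{proof}

\begin{cor}\label{cor:complete}
If $G$ is a Banach--Lie group and $V$ a Banach space, then, for $k\in\N$, the
space $V^k$ is complete for the norm
$\|v\|_k:=\sum_{j=0}^k\|\omega_v^j\|$, and the bilinear map
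\[ \g\times V^{k+1}\to V^k,\qquad(x,v)\mapsto\gen(x)v \]
is continuous. Together, these norms make $V^\infty$ a Fr\'echet space.
\end{cor}

\begin{proof}
Let $k\in\N\cup\{\infty\}$ and let $(v_n)$ be a Cauchy sequence in $V^k$. For
every integer $j\leq k$, the maps $\omega_{v_n}^j$ converge in norm to a
continuous $j$-linear map $\alpha_j$. The generator of a strongly continuous
one-parameter group on a Banach space is closed
(\cite[Ch.~1, Cor.~2.5]{Pa83}). For $j<k$ it follows that $\alpha_j$ takes
values in $\cD_\g$, with
\[ \gen(x)\alpha_j(x_1,\ldots,x_j)=\alpha_{j+1}(x,x_1,\ldots,x_j). \]
Hence $v:=\alpha_0$ lies in $\cD_\g^k=V^k$ and $\omega_v^j=\alpha_j$, so that
$v_n\to v$ in $V^k$. Finally, the identity
\begin{equation}\label{eq:shift}
\omega^j_{\gen(x)v}(x_1,\ldots,x_j)=\omega_v^{j+1}(x_1,\ldots,x_j,x)
\end{equation}
gives $\|\gen(x)v\|_k\leq\|x\|\,\|v\|_{k+1}$ for finite $k$ and
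$v\in V^{k+1}$.
\end{proof}

This completes the proof of all assertions of
\cite[Thms.~8.2, 8.5, 9.4 and Prop.~5.4]{Ne10}.

\section{The action on the space of smooth vectors}\label{sec:5}

In this section $G$ is a Banach--Lie group and $(\pi,V)$ is a continuous
representation on a locally convex space. The space $V^\infty$ is invariant
under $\pi(G)$ and under the operators $\gen(x)$, whose restrictions we denote
$\dd\pi(x)$. Following \cite[Def.~4.1]{Ne10}, we give it the topology of the
seminorms
\[ p_n(v):=\sup\{p(\omega_v^n(x_1,\ldots,x_n)) :
\|x_1\|,\ldots,\|x_n\|\leq1\}, \]
where $n\in\N_0$ and $p$ is a continuous seminorm on $V$. The next theorem is
\cite[Thm.~4.4]{Ne10}. Step~1 and the final induction are taken from the
original proof. The Taylor estimate in Step~2 replaces the embedding of $V$
into a product of Banach spaces and the results on Fr\'echet
differentiability used there. For related results on unitary representations,
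see \cite[Sect.~3]{JN19}.

\begin{thm}\label{thm:action}
The action $\sigma\colon G\times V^\infty\to V^\infty$,
$\sigma(g,v):=\pi(g)v$, is smooth.
\end{thm}

\begin{proof}
{\bf Step 1:} From \eqref{eq:shift} and
$\dd\pi(x)\pi(g)=\pi(g)\dd\pi(\Ad(g^{-1})x)$ we get
\begin{equation}\label{eq:est}
p_n(\dd\pi(x)v)\leq\|x\|\,p_{n+1}(v),\qquad
p_n(\pi(g)v)\leq\|\Ad(g^{-1})\|^n\,(p\circ\pi(g))_n(v).
\end{equation}
So the bilinear map $(x,v)\mapsto\dd\pi(x)v$ and each operator $\pi(g)$ are
continuous for the topology of $V^\infty$.

{\bf Step 2:} Given $p$, choose $q$ and $U$ as in \eqref{eq:equi}, with $U$ so
small that $\|\Ad(g^{-1})\|\leq2$ on $U$. Choose $r>0$ with $\exp x\in U$ for
$\|x\|<r$. For such an $x$, for $v\in V^\infty$ and for
$D=\dd\pi(x_1)\cdots\dd\pi(x_n)$ with $\|x_i\|\leq1$, consider the curve
\[ c(t):=D\pi(\exp tx)v
=\frac{\partial^n}{\partial s_1\cdots\partial s_n}\Big|_{s=0}
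\pi^v\big(\exp(s_1x_1)\cdots\exp(s_nx_n)\exp(tx)\big) \]
in $V$. It is smooth, and interchanging partial derivatives gives
$c^{(m)}(t)=D\pi(\exp tx)\dd\pi(x)^mv$. By \eqref{eq:est}, we have
$p(c''(t))\leq2^n\|x\|^2q_{n+2}(v)$ on $[0,1]$. By Taylor's formula, the same
bound holds for $p(c(1)-c(0)-c'(0))$. Taking the supremum over the $x_i$, we
obtain
\begin{equation}\label{eq:taylor}
p_n\big(\pi(\exp x)v-v-\dd\pi(x)v\big)\leq2^n\|x\|^2q_{n+2}(v)
\quad\text{for}\quad\|x\|<r,\ v\in V^\infty.
\end{equation}

{\bf Step 3:} By Step~1 and \eqref{eq:taylor}, $\sigma$ is continuous at all
points $(\one,v)$. Since $\sigma(gh,v)=\pi(g)\sigma(h,v)$, it is continuous
everywhere. For a smooth curve $\gamma(t)=g\exp(tx_t)$ with $x_t\to x$, as in
the proof of Theorem~\ref{thm:c1}, we have
\[ \frac{\sigma(\gamma(t),v+tw)-\sigma(g,v)}{t}
=\pi(g)\frac{\pi(\exp tx_t)v-v}{t}+\pi(\gamma(t))w. \]
By \eqref{eq:taylor}, this converges in $V^\infty$, and the limit is
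\[ \dd\sigma(g,v)(g.x,w)=\sigma\big(g,\dd\pi(x)v+w\big). \]
Continuous bilinear maps are smooth. Hence, if $\sigma$ is $C^k$, then
$\dd\sigma$ is $C^k$ and $\sigma$ is $C^{k+1}$. The theorem follows by
induction.
\end{proof}

\section{Smooth vectors and matrix coefficients}\label{sec:6}

In this section manifolds and Lie groups are modeled on arbitrary locally
convex spaces. We derive \cite[Thms.~7.1, 7.2]{Ne10} by the argument behind
Lo\`eve's criterion (\cite{Lo63}): difference quotients in a Hilbert space
converge as soon as their mutual scalar products have a joint limit.

\begin{lem}\label{lem:kernel}
A map $\gamma$ from a manifold $M$ into a Hilbert space $\cH$ is smooth if and
only if its kernel $K(x,y):=\la\gamma(x),\gamma(y)\ra$ is smooth.
\end{lem}

\begin{proof}
A smooth map has a smooth kernel by the Chain Rule. For the converse we may
assume that $M$ is open in a locally convex space $E$ and, passing to real
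parts, that $\cH$ is real. The map $\gamma$ is continuous because
$\|\gamma(x)-\gamma(y)\|^2=K(x,x)-2K(x,y)+K(y,y)$. The quotients
$\Delta_t(x,h):=t^{-1}(\gamma(x+th)-\gamma(x))$ satisfy, for small $s$ and $t$,
\[ \la\Delta_s(x,h),\Delta_t(y,l)\ra
=\int_0^1\!\!\int_0^1(\partial_{(h,0)}\partial_{(0,l)}K)(x+ash,y+btl)\,da\,db. \]
For $(s,t)\to(0,0)$ this tends to
$K_1((x,h),(y,l)):=(\partial_{(h,0)}\partial_{(0,l)}K)(x,y)$. Expanding the
square, we find that $\|\Delta_s(x,h)-\Delta_t(x,h)\|^2\to0$. Hence
$\dd\gamma\colon M\times E\to\cH$ exists, and its kernel is the smooth
function $K_1$. So every map with a smooth kernel is continuous and has a
differential with a smooth kernel. By induction, every such map is $C^k$ for
all $k$.
\end{proof}

\begin{thm}\label{thm:unitary}
Let $(\pi,\cH)$ be a unitary representation of a Lie group $G$. A vector $v$
belongs to $\cH^\infty$ if and only if $\varphi(g):=\la\pi(g)v,v\ra$ is smooth
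near $\one$.
\end{thm}

\begin{proof}
If $\pi^v$ is smooth, then so is $\varphi$. Conversely, let $W$ be an open
$\one$-neighborhood such that $\varphi$ is smooth on $W^{-1}W$. For each
$g_0\in G$, the kernel $(g,h)\mapsto\varphi(h^{-1}g)$ of $\pi^v$ is smooth on
$g_0W\times g_0W$. By Lemma~\ref{lem:kernel}, $\pi^v$ is smooth on $g_0W$.
\end{proof}

\section{Perspectives}\label{sec:7}

Section~\ref{sec:3} uses only two properties of $G$: the Lie algebra is a
Baire space, and the exponential function is a chart. The first cannot be
omitted, as an example with an incomplete normed space in
\cite[Sect.~1]{NSZ17} shows. The second excludes diffeomorphism groups, so our
argument does not recover the results of \cite{BB11}, \cite{NS13} and
\cite{NSZ17} on groups which are not locally exponential.

\begin{prob}
Does $\cD_\g=V^1$ hold for every continuous Banach representation of the
diffeomorphism group of a compact manifold? By \cite[Thm.~1.1]{NSZ17}, it does
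if the weak-$*$ $C^1$-vectors of the dual representation separate the points
of $V$. We do not know whether this assumption is needed.
\end{prob}

\end{document}
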